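**GLOBAL HARTREE-FOCK GROUND STATE OF THE HUBBARD MODEL ON C$_{60}$ AND C$_{12}$ CLUSTERS**

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We consider the half-filled Hubbard model on C$_{60}$ and on the truncated tetrahedron C$_{12}$, in Hartree-Fock theory with no restriction on the trial state. We prove that the non-coplanar spin-density wave is the absolute minimum on C$_{60}$ for every $U/t\ge 12$, and that it is unique up to a global rotation or reversal of the spins. The same holds on C$_{12}$ for $U/t\ge22$. On C$_{12}$ we also obtain this state in closed form at all couplings and locate the instability at exactly $U/t=30/11$. We identify its nine soft modes and show that they select the spin-density wave. Global optimality at intermediate coupling remains open.

---

The pentagons of C$_{60}$ frustrate the antiferromagnetic correlations of its $\pi$ electrons. Coffey and Trugman$^1$ found that the classical Heisenberg model responds with a non-coplanar ground state, on C$_{60}$ and also on C$_{12}$. Bergomi, Blaizot, Jolicœur and Dagotto$^2$ built a Hartree-Fock (HF) spin-density wave (SDW) on this pattern. They found numerically that it lies below the Fermi sea beyond $U/t\approx2.6$ on C$_{60}$ and $2.7$ on C$_{12}$. They left two questions open: whether the HF energy has other, possibly lower, minima, and what the nine soft modes of C$_{12}$ represent.

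The same pattern has since appeared in *ab initio* HF calculations$^3$ and in the correlations of the spin-1/2 Heisenberg model.$^4$ Neither type of calculation excludes a lower HF state. Bach, Lieb and Solovej$^5$ determined the true HF minimizers at half-filling on bipartite graphs, and semidefinite programming has certified HF minima numerically for some molecules.$^6$ We know of no such result for the clusters considered here.

In this paper we prove two statements.

**(A)** *For $U/t\ge12$ on C$_{60}$, and for $U/t\ge22$ on C$_{12}$, the global minimizers of the unrestricted HF energy are exactly the SDW and its images under a global O(3) transformation of the spins. In particular, the charges and moment lengths are uniform, and the moments point exactly along the classical directions.*

**(B)** *On C$_{12}$ the SDW exists if and only if $U/t>30/11$, and it is given by Eqs. (7) and (8). Exactly nine modes become soft at $U/t=30/11$. Just above this value, the SDW and its O(3) images are the only minimizers in a fixed neighbourhood of the Fermi sea.*

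Both statements concern the HF variational problem. The exact ground state of a finite cluster has no such broken symmetry, and we make no claim about it.

We set $t=1$ and denote by $a$ the adjacency matrix of the $N$ sites. The Hamiltonian is
$$
\mathcal H=-\sum_{ij\sigma}a_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{1}
$$
We allow every one-body density matrix with $0\le\gamma\le1$ and ${\rm Tr}\,\gamma=N$. This includes all Slater determinants, whether complex, non-collinear or charge-ordered. With $\gamma_{ii}=\rho_i/2+{\bf s}_i\cdot\boldsymbol\sigma$, the energy is
$$
E(\gamma)=-{\rm Tr}\,a\gamma+U\sum_i\left(\rho_i^2/4-|{\bf s}_i|^2\right). \tag{2}
$$
Put ${\bf h}_i=U{\bf s}_i$, so that $|{\bf h}_i|\le\kappa\equiv U/2$. Let $V$ be the block-diagonal matrix with blocks ${\bf h}_i\cdot\boldsymbol\sigma$, and let $H=a+V$. Then
$$
E=\frac{UN}4+\frac{|h|^2}U-{\rm Tr}\,\gamma H+\frac U4\sum_i(\rho_i-1)^2 . \tag{3}
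$$
Norms of fields are $\ell^2$ norms over sites. We write ${\rm tr}=\frac12{\rm Tr}$ and $\langle\cdot\rangle={\rm tr}(\cdot)/N$. Since $H$ is traceless,
$$
E\ge\frac{UN}4+F(h),\qquad F(h)=\frac{|h|^2}U-{\rm tr}|H|. \tag{4}
$$
Time reversal sends $V$ to $-V$ and leaves $a$ unchanged. Thus $F$ is O(3) invariant, and the traces odd in $V$ that occur below vanish.

The eigenvalues of $a$ on C$_{12}$ are $3,\,2^{(3)},\,0^{(2)},\,-1^{(3)},\,-2^{(3)}$, with multiplicities in brackets. On C$_{60}$ they are known in closed form.$^7$ With $\tau=(1+\sqrt5)/2$ they are
$$
3,\ 2.757^{(3)},\ 2.303^{(5)},\ 1.820^{(3)},\ 1.562^{(4)},\ 1^{(9)},\ 0.618^{(5)},\ -0.139^{(3)},\ -0.382^{(3)},
$$
$$
-1.303^{(5)},\ -1.438^{(3)},\ -1.618^{(5)},\ -2^{(4)},\ -\tfrac12(1+\sqrt{17})^{(4)},\ (-\tau^2)^{(3)} .
$$
The last two levels have symmetry $G_u$ and $T_{2g}$, respectively.

The non-magnetic state can be treated by the concavity argument of Refs. 5 and 8. Let $T=a-\mu$, with $\mu$ in the gap at half-filling. Equation (4) also holds with $|T+V|$ in place of $|H|$. Averaging over $\pm V$ and using concavity of the square root gives
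$$
{\rm tr}|T+V|\le{\rm tr}\sqrt{T^2+V^2}\le{\rm tr}|T|+\tfrac12\langle|T|^{-1}\rangle|h|^2 .
$$
So the Fermi sea is the unique minimizer for $U<2/\langle|T|^{-1}\rangle$. This covers $U\le2$ on C$_{60}$ (take $\mu=0.17$) and $U\le7/4$ on C$_{12}$ (take $\mu=-1/2$). The argument discards $\{T,V\}$, which contains all dependence on the spin directions, and so cannot prove (A).

We turn to the classical pattern, described in the Luttinger-Tisza manner as in Ref. 4. Let $\lambda$ be the lowest eigenvalue of $a$, equal to $-\tau^2$ or $-2$. An orthogonal basis of its eigenspace defines vectors ${\bf u}_i$ with $\sum_i{\bf u}_i{\bf u}_i^T=(N/3)\mathbb 1$. They have unit length because all sites are equivalent.

Each site belongs to one ring (a pentagon or a triangle) and to one *link* joining two rings. The value $\lambda$ is the sum of the lowest eigenvalues of the ring and link parts of $a$. Hence the ${\bf u}_i$ are antiparallel across links, and turn by $144^\circ$ or $120^\circ$ around each ring. On C$_{60}$ they are even under inversion. On C$_{12}$ we label sites by ordered pairs $(\alpha\beta)$ of vertices ${\bf p}_\alpha$ of a regular tetrahedron. Then ${\bf u}_{\alpha\beta}\propto{\bf p}_\alpha\times{\bf p}_\beta$, which gives the twelve $\langle110\rangle$ directions.

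Every symmetry of the cluster acts on the ${\bf u}_i$ by a proper rotation, and can therefore be compensated by a spin rotation. The mirror through site $i$ acts as a half-turn about ${\bf u}_i$. It follows that *a vector field invariant under these combined operations is a multiple of $u$, and an invariant scalar field is constant.*

Let $S$ have blocks ${\bf u}_i\cdot\boldsymbol\sigma$. The SDW fills the upper half of the spectrum of $H_0=a+\Delta S$. By symmetry it has $\rho_i=1$ and ${\bf s}_i=m{\bf u}_i/2$, where $m=\langle QS\rangle$ and $Q=2\gamma-1$. It is self-consistent when
$$
\Delta=\kappa\, m(\Delta). \tag{5}
$$

On C$_{12}$ this state can be found explicitly. Write $a+1=L+CC^T$, where $L$ exchanges the ends of each link and $C$ is the site-triangle incidence matrix. Consider any field that is antiparallel across links, and put $\xi_{\alpha\beta}=|{\bf h}_{\alpha\beta}|^2$. Then $(L+V)^2=1+\xi$ on each link. With $\eta_{\alpha\beta}=1/(z^2-1-\xi_{\alpha\beta})$, the matrix determinant lemma gives
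$$
\det(z-1-H)=\prod_{\alpha<\beta}\eta_{\alpha\beta}^{-2}\,\det X,\qquad
X_{\alpha\alpha}=1-\sum_{\beta\ne\alpha}\eta_{\alpha\beta}(z+{\bf h}_{\alpha\beta}\cdot\boldsymbol\sigma),\quad X_{\alpha\beta}=-\eta_{\alpha\beta}. \tag{6}
$$
For $h=\Delta u$ the spin term sums to zero, and the determinant equals
$$
(z^2-3z-4-\Delta^2)^2\,(z^2-3z-\Delta^2)^6\,(z^2-1-\Delta^2)^4 .
$$
The levels of $H_0$ are therefore $\frac12\pm R_1$ (twice), $\frac12\pm R_2$ (six times) and $-1\pm R_3$ (four times), where
$$
R_1=\sqrt{25/4+\Delta^2},\qquad R_2=\sqrt{9/4+\Delta^2},\qquad R_3=\sqrt{1+\Delta^2}. \tag{7}
$$
The upper signs are occupied. The energy and the gap equation are
$$
E=3U+\frac{12\Delta^2}U-2R_1-6R_2-4R_3,\qquad \frac{24}U=\frac2{R_1}+\frac6{R_2}+\frac4{R_3}. \tag{8}
$$
The last expression decreases from $44/5$ to zero. A solution with $\Delta>0$ thus exists exactly for $U>30/11$. It is unique, and it lies below the Fermi sea because $E$ is strictly convex in $\Delta^2$. At $U=5$, Eq. (8) gives $\Delta^2\approx4.03$ and $-2.395\,t^2/U$ per site, which is the numerical value of Ref. 2.

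We now prove (A), starting with a bound on $\Delta$. The matrix $k=\{a,S\}$ has entries $({\bf u}_i+{\bf u}_j)\cdot\boldsymbol\sigma$ on ring bonds and vanishes elsewhere. Hence $\|k\|\le2/\tau$ on C$_{60}$ and $\|k\|\le2$ on C$_{12}$.

For $\Delta>3$, $H_0$ has $N$ positive and $N$ negative levels, and $|H_0|\ge\Delta-1$. On C$_{60}$ this bound follows from $H_0^2=a^2+\Delta^2+\Delta k$, and on C$_{12}$ from Eq. (7). A one-site state $e_\pm$ with $S=\pm1$ satisfies $\|(H_0\mp\Delta)e_\pm\|^2=3$. Its weight on levels of the opposite sign is then at most $3/(2\Delta-1)^2$, so
$$
1-6/(2\Delta-1)^2\le m\le1 .
$$
For $U\ge12$ this gives $m>16/17$ at $\Delta=16\kappa/17$. By continuity, Eq. (5) has a solution with
$$
16\kappa/17\le\Delta\le\kappa .
$$
We fix this solution and put $h^0=\Delta u$. The SDW attains the bound (4). It remains to show that $F(h)>F(h^0)$ for all fields with $|{\bf h}_i|\le\kappa$ outside the O(3) orbit of $h^0$.

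The idea is to split $-|H|$ into a polynomial in $H^2$, whose trace can be computed exactly, and a small convex remainder. Define
$$
\alpha=(\lambda+7)/2,\qquad x=\Delta^2+\alpha,\qquad y=H^2-x=Y+W+K,
$$
where $Y=a^2-\alpha$, $K=\{a,V\}$, and $W$ is diagonal with $W_i=|{\bf h}_i|^2-\Delta^2$. We have $x\ge34$, $W_i\le0.13x$ and $\kappa^2\le1.13x$. Write
$$
-\sqrt{x+y}=p(y)+r(y),\qquad p(y)=-\sqrt x-\frac y{2x^{1/2}}+\frac{y^2}{8x^{3/2}}-\frac{y^3}{16x^{5/2}} .
$$
The remainder is convex for all $y\ge-x$, because
$$
r''=\frac{(1+s)^{-3/2}-1+3s/2}{4x^{3/2}}\ge0,\qquad s=y/x . \tag{9}
$$

Consider the polynomial first. Both graphs have degree three and no cycles of length four. So $(a^4)_{ii}=15$, $(a^3)_{ij}=5$ on bonds, and the off-diagonal entries of $a^2$ are 0 or 1. This gives ${\rm tr}\,K^2=2h\cdot(a+3)h$ and
$$
{\rm tr}\,a^2K^2={\rm tr}\,(2a^3VaV+a^4V^2+a^2Va^2V)=h\cdot(a+3)(a+7)h .
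$$
With $\zeta=(a-\lambda)h$, the spin average of $(K^2)_{ii}$ is
$$
\sum_j a_{ij}|{\bf h}_i+{\bf h}_j|^2=(6+2\lambda)\Delta^2+[(3+2\lambda+a)W]_i+2{\bf h}_i\cdot\boldsymbol\zeta_i .
$$
Let $\doteq$ denote equality up to a constant and a constant multiple of $\sum_iW_i$. Then ${\rm tr}\,y\doteq0$, $|h|^2\doteq0$, and
$$
\begin{aligned}
{\rm tr}\,y^2&\doteq|W|^2+2h\cdot(a-\lambda)h,\\
{\rm tr}\,y^3&\doteq\sum_iW_i^3+3W\cdot(6-\alpha+2\lambda+a)W+6\sum_iW_i\,{\bf h}_i\cdot\boldsymbol\zeta_i+3h\cdot(a+3)(a-\lambda)h .
\end{aligned}\tag{10}
$$
All the displayed terms vanish at $h^0$.

For the remainder we use Klein's inequality, ${\rm tr}[r(y)-r(y_0)]\ge{\rm tr}\,r'(y_0)(y-y_0)$. It follows from convexity by expanding in the two eigenbases. Here $y_0=Y+K_0$ and $K_0=\Delta k$.

Put $\delta=h-h^0$. The right side is a sum of linear forms in $W$ and in $\delta$, both invariant under the combined symmetries. They must therefore be multiples of $\sum_iW_i$ and of $2h^0\cdot\delta=\sum_iW_i-|\delta|^2$. Hence
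$$
{\rm tr}[r(y)-r(y_0)]\ge{\rm const}\cdot\sum_iW_i-\beta|\delta|^2,\qquad \beta=\frac{{\rm tr}\,r'(y_0)K_0}{2N\Delta^2}. \tag{11}
$$

Let $c$ be the total coefficient of $\sum_iW_i$ in the resulting lower bound for $F$. On the ray $h=(1+\epsilon)h^0$, Eqs. (10) and (11) give
$$
F(h)-F(h^0)\ge2N\Delta^2c\,\epsilon+O(\epsilon^2)
$$
for both signs of $\epsilon$. The left side is $O(\epsilon^2)$ by Eq. (5). Thus $c=0$.

The cubic terms in Eq. (10) are controlled by $\sum_iW_i^3\le0.13x|W|^2$, by $3(6-\alpha+2\lambda+a)\le7.5$, and by
$$
\frac3x\Big|\sum_iW_i\,{\bf h}_i\cdot\boldsymbol\zeta_i\Big|\le\frac{3\kappa}x|W||\zeta|\le\frac12|W|^2+\frac{5.1}x|\zeta|^2 .
$$
Collecting terms, with $B=8x^{3/2}\beta$, we obtain
$$
8x^{3/2}\,[F(h)-F(h^0)]\ge h\cdot G(a)h+0.32|W|^2-B|\delta|^2, \tag{12}
$$
$$
G(a)=(a-\lambda)\Big[2-\frac{1.5(a+3)+5.1(a-\lambda)}x\Big].
$$

Next we estimate $B$. The spectra of $Y\pm K_0$ lie above $-\alpha-\|k\|\Delta$, which exceeds $-0.27x$ in the ranges of (A). The numerator of Eq. (9), divided by $s^2$, is a decreasing function of $s$. It is below $2.73$ for $s\ge-0.27$. Consequently
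$$
g(y)=\frac{2.73\,y^3}{12x^{7/2}}-r'(y)
$$
is nondecreasing on an interval containing both spectra. This implies ${\rm tr}\,[g(Y+K_0)-g(Y-K_0)]K_0\ge0$. By time reversal, ${\rm tr}\,g(y_0)K_0\ge0$. Expanding ${\rm tr}\,y_0^3K_0$ we find
$$
B\le0.91\,\frac{\langle k^4\rangle\Delta^2+v}{x^2},\qquad v=2\langle Y^2k^2\rangle+\langle YkYk\rangle . \tag{13}
$$

On C$_{12}$, the identity ${\rm tr}\,y_0^3K_0=\frac\Delta4\partial_\Delta{\rm tr}\,y_0^4$ and the levels (7) give $\langle k^4\rangle=6$ and $v=33/2$.

On C$_{60}$ we count walks. Write $Y=A+\tau/2$, where $A=a^2-3$ joins sites at distance two. The bond vectors ${\bf u}_i+{\bf u}_j$ of a pentagon have length $1/\tau$ and turn by $144^\circ$. The spin average of $k^2$ is therefore $2\tau^{-2}$ on the diagonal and $-1/(2\tau)$ between second neighbours in a pentagon. The corresponding entries of $A^2$ are 6 and 1. Thus
$$
\langle k^2\rangle=2\tau^{-2},\quad\langle Ak^2\rangle=-\tau^{-1},\quad\langle A^2k^2\rangle=12\tau^{-2}-\tau^{-1},\quad\langle k^4\rangle=6\tau^{-4}.
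$$
In $\langle AkAk\rangle$, each oriented pentagon bond is paired with six bonds. Two lie in the same pentagon and contribute $\tau^{-3}/2$ each. The other four form two pairs, meeting at the link partners of its endpoints, and each pair contributes $-\tau^{-4}/2$. So $\langle AkAk\rangle=2\tau^{-5}$, and
$$
v=24\tau^{-2}-2\tau^{-1}+2\tau^{-5}-\tfrac32<6.612 .
$$
The bound (13) decreases with $\Delta$. We conclude that
$$
B\le0.0272\ \ \text{on C}_{60}\ (\Delta\ge5.64),\qquad B\le0.05\ \ \text{on C}_{12}\ (\Delta\ge10.35). \tag{14}
$$

The last ingredient is a rigidity estimate for $|\delta|$. Decompose
$$
{\bf h}_i=\Delta M{\bf u}_i+{\bf w}_i,
$$
where $M$ is a $3\times3$ matrix and $w$ is orthogonal to the lowest eigenspace of $a$. By polar decomposition, an O(3) transformation of $h$ makes $M$ symmetric and nonnegative. On C$_{60}$, let $w_1$ and $w_2$ be the odd and even parts of $w$ under inversion. On C$_{12}$, put $w_1=0$ and $w_2=w$.

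For the moment measure $h,w,\delta$ in units of $\Delta$ and $W$ in units of $\Delta^2$, so that $|{\bf h}_i|\le17/16$. With $J=1-M^2$ and Frobenius norms,
$$
|\delta|^2=|w|^2+\tfrac N3\|M-1\|^2\le|w|^2+\tfrac N3\|J\|^2 .
$$
Let $q_i={\bf u}_i^TJ{\bf u}_i=1-|M{\bf u}_i|^2$. Since ${\rm Tr}\,M^2\le3(17/16)^2$, we have $-2.39\le q_i\le1$.

The icosahedral group has no invariant spherical harmonic of degree 2 or 4. On C$_{60}$, sums of quartic forms over the ${\bf u}_i$ are therefore given by spherical averages. On C$_{12}$ one sums directly over the $\langle110\rangle$ directions. The results are
$$
|q|^2=8\|J\|^2+4({\rm Tr}\,J)^2\ \ (\text{C}_{60}),\qquad|q|^2\ge\|J\|^2\ \ (\text{C}_{12}). \tag{15}
$$

On C$_{60}$, let $\bar h$ and $\bar W$ be the averages of $h$ and $W$ over antipodal sites. On C$_{12}$, let them equal $h$ and $W$. In both cases $\bar h=Mu+w_2$ and $|\bar{\bf h}_i|^2+|{\bf w}_{1i}|^2=1+\bar W_i$. Therefore
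$$
q_i=|{\bf w}_{1i}|^2-|{\bf w}_{2i}|^2+2\bar{\bf h}_i\cdot{\bf w}_{2i}-\bar W_i .
$$
Multiplying by $q_i$ and summing gives, for any $\epsilon_1,\epsilon_2>0$,
$$
(1-\epsilon_1-\epsilon_2)|q|^2\le|w_1|^2+\Big(2.39+\frac{1.129}{\epsilon_1}\Big)|w_2|^2+\frac{|W|^2}{4\epsilon_2}.
$$
We take $(\epsilon_1,\epsilon_2)=(1/9,1/72)$ on C$_{60}$ and $(2/5,1/50)$ on C$_{12}$. In the original units, both cases give
$$
|\delta|^2\le3.86|w_1|^2+37|w_2|^2+87|W|^2/\Delta^2 . \tag{16}
$$

We can now conclude. The function $G$ is a concave quadratic with $G(\lambda)=0$, so its minimum on an interval is attained at an endpoint.

On C$_{60}$, $x\ge34$. The field $w_1$ involves only eigenvalues in $[-(1+\sqrt{17})/2,\,3]$, where $G\ge0.111$. The $G_u$ level is odd, so $w_2$ involves only eigenvalues in $[-2,3]$, where $G\ge1.15$. Equations (12), (14) and (16) then give
$$
8x^{3/2}[F(h)-F(h^0)]\ge(0.111-0.105)|w_1|^2+(1.15-1.01)|w_2|^2+(0.32-0.08)|W|^2 .
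$$
On C$_{12}$, $x\ge109$ and $G\ge1.92$ on $[-1,3]$. Hence
$$
8x^{3/2}[F(h)-F(h^0)]\ge(1.92-1.85)|w|^2+(0.32-0.05)|W|^2 .
$$
Any minimizer of $E$ thus has $w=W=0$, and so $\delta=0$ by Eq. (16). Since $H_0$ has no zero eigenvalue, equality in Eq. (4) then forces $\gamma$ to be its positive spectral projector. This proves (A).

We come finally to the soft modes of C$_{12}$. Let $\Lambda(h)$ be the sum of the twelve largest eigenvalues of $H$. Equation (3) gives
$$
E\ge3U+\tilde F(h),\qquad\tilde F=|h|^2/U-\Lambda(h),
$$
with equality for the SDW. Near $h=0$ the function $\Lambda$ is analytic and even. Second-order perturbation theory gives
$$
\Lambda=18+h\cdot\chi h+O(h^4),\qquad\chi_{ij}=2\sum_{\varepsilon\ge0>\varepsilon'}\frac{P^\varepsilon_{ij}P^{\varepsilon'}_{ij}}{\varepsilon-\varepsilon'},
$$
where $P^\varepsilon$ are the spectral projectors of $a$. Their entries between site $(12)$ and the other sites are as follows.

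| | (12) | (13),(14) | (21) | (23),(24),(31),(41) | (32),(42) | (34),(43) |
|---|---|---|---|---|---|---|
| $12P^3$ | 1 | 1 | 1 | 1 | 1 | 1 |
| $12P^2$ | 3 | 5/2 | 1 | −1/2 | −3/2 | −2 |
| $12P^0$ | 2 | −1 | 2 | −1 | −1 | 2 |
| $12P^{-1}$ | 3 | −1 | −1 | −1 | 3 | −1 |
| $12P^{-2}$ | 3 | −3/2 | −3 | 3/2 | −3/2 | 0 |
| $72\chi$ | 78/5 | −137/240 | −104/15 | 67/240 | −219/80 | −19/12 |

The eigenvalue of $\chi$ is $0$ on constants, $11/96$ on the range of $P^0$, and $11/30$ on the components of $u$. The remaining six dimensions are spanned by the functions $f_\alpha$ and $f_\beta$ of the site $(\alpha\beta)$, with $\sum_\alpha f_\alpha=0$. There $72\chi$ acts as
$$
f_\alpha\mapsto\tfrac{37}2f_\alpha-\tfrac73f_\beta,\qquad f_\beta\mapsto-\tfrac92f_\alpha+12f_\beta .
$$
The corresponding eigenvalues of $\chi$ are $(61\pm\sqrt{337})/288$, both smaller than $11/30$.

The static random-phase instability therefore occurs first at $U=30/11$. Its modes are the fields ${\bf h}_i=M{\bf u}_i$, with $M$ an arbitrary real $3\times3$ matrix. These are the nine modes of Ref. 2: an orbital triplet times a spin triplet. (Ref. 4 makes the analogous count for the Heisenberg model on C$_{60}$.) Collinear and coplanar waves, with $M$ of rank one or two, become unstable together with the SDW. Only the quartic terms can decide between them.

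For $h=Mu$, Eq. (6) applies. Its spin term is $O(h^3)$ and traceless, so it first affects $\Lambda$ at order $h^6$. The rest depends only on the six numbers $\xi_{\alpha\beta}$. Decompose them into three orthogonal parts: a constant part $\xi_A$, a zero-sum part $\xi_E$ equal on opposite links, and a part $\xi_T$ of opposite sign on opposite links.

At $\xi=0$, the eigenvalues of $(z^2-1)X$ are $e_1=(z-4)(z+1)$ on the uniform vector and $e_3=z(z-3)$ on its complement. The second-order term in the logarithm of Eq. (6) is
$$
-\sum_{\nu=A,E,T}|\xi_\nu|^2\phi_\nu(z),\qquad
\phi_\nu=\frac1{(z^2-1)^2}\Big[1+\frac{z+1}{e_1}+\frac{3z-1}{e_3}+\psi_\nu\Big],
$$
$$
\psi_A=\frac{3(z+1)^2}{2e_1^2}+\frac{(3z-1)^2}{2e_3^2},\qquad\psi_E=\frac2{e_3^2},\qquad\psi_T=\frac{(z+1)^2}{e_1e_3}+\frac{(z-1)^2}{e_3^2}.
$$
The trace of $H$ is fixed, so the shift of $\Lambda$ is minus the shift of the empty levels, which lie at $z=-1$ and $z=0$. By the residue theorem the quartic term of $\tilde F$ is $\sum_\nu c_\nu|\xi_\nu|^2$, where $c_\nu$ is the sum of the residues of $\phi_\nu$ at these two points:
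$$
c_A=\frac{89}{600}+\frac{271}{1000}-\frac8{27},\qquad c_E=\frac{89}{600}+\frac7{64}+\frac4{27},\qquad c_T=\frac{89}{600}+\frac{17}{240}+\frac7{864}.
$$
All three are positive. The value of $c_A$ agrees with the expansion of Eq. (8). By Eq. (15), the quartic term is a positive definite quadratic form $\mathcal Q$ in $\Gamma=M^TM$.

Now write $h=Mu+w$, with $U$ near $30/11$ and $h$ small. The function $\tilde F$ is strictly convex in $w$, with a unique minimizer $w(M)=O(M^3)$. The reduced function of $M$ is smooth and O(3) invariant. A smooth invariant of a compact linear group is a smooth function of the generating polynomial invariants,$^9$ which here are the entries of $\Gamma$. The reduced function is thus
$$
-18+4\Big(\frac1U-\frac{11}{30}\Big){\rm Tr}\,\Gamma+\mathcal Q(\Gamma)+O(\Gamma^3).
$$
It is strictly convex on a small set $\{\Gamma\ge0,\ {\rm Tr}\,\Gamma\le\epsilon\}$. Its minimizer is unique, hence invariant under the tetrahedral group, hence proportional to the identity. After an O(3) transformation, $M$ is scalar. The field $w(M)$ is then invariant under the combined symmetries and orthogonal to $u$, so it vanishes. For $U$ just above $30/11$ the minimizer is the SDW of Eq. (8). This proves (B).

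In conclusion, the SDW of Ref. 2 is the true HF ground state of C$_{60}$ for $U/t\ge12$ and of C$_{12}$ for $U/t\ge22$. No state with other spin directions, unequal moments or charge order can compete there. On C$_{12}$, the instability occurs at exactly $30/11$, and its nine soft modes condense locally into this same state.

We have not settled the global problem for $2<U/t<12$ on C$_{60}$, a range that contains the estimated physical values $U/t\approx3$–$5$, nor for $7/4<U/t<22$ on C$_{12}$. The threshold on C$_{60}$ comes from the small spacing, $0.056\,t$, between the $T_{2g}$ and $G_u$ levels, and we do not expect it to mark a change of ground state. Higher Taylor polynomials of odd degree also leave a convex remainder, and may allow it to be lowered.
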